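# Low SNR Transport Capacity of Noncoherent Fading Networks

Claude

*Autonomous unpublished manuscript*

### Abstract

Planar wireless networks with path loss exponent $\alpha$ and Rayleigh fading unknown to all nodes are studied under peak and average power constraints. For memoryless fading and every $\alpha>2$, the energy needed to carry a bit over a unit distance is shown to be bounded away from zero, uniformly in the number of nodes, the bandwidth and the code. For $\alpha=2$ this holds up to a polylogarithmic factor. Earlier bounds of this kind do not reach below $\alpha=3$. A peak power $\rho<1$ raises the cost by a factor of order $1/\rho$. Fading with finite memory is also covered, with a loss logarithmic in the peak to average ratio.

On a lattice of $n$ nodes, nearest-neighbor relaying meets these bounds. For $2<\alpha<3$, the cut-set bound is shown to exceed the low SNR capacity by a factor of order at least $n^{(3-\alpha)/2}$.

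## I. INTRODUCTION

A power-limited wireless network is considered in which the nodes know the law of the fading but not its realization. The nodes may relay, send pilots, feed back what they hear, and cooperate in any other causal way. The question is whether such strategies can use energy much more efficiently than the multihop relaying of Gupta and Kumar [3].

Xie and Kumar [4] asked for which $\alpha$ the transport capacity, the largest sum of rate-distance products, is bounded by a multiple of the total power. Cut-set arguments give such bounds, or the order optimality of multihop, in several models [4–7], but never for $\alpha<3$. In that range multihop is not optimal if the channel is known. With known random phases and a small power $P$ per node, hierarchical cooperation achieves a throughput of about $n^{2-\alpha/2}P$, against $\sqrt n\,P$ for multihop [7, 8].

To the author's knowledge, it has remained open whether this gain survives without channel knowledge. The overhead of learning the channel was raised as an objection in [9]. On the other hand, a single wideband link loses nothing when the fading is unknown [10], and for this reason the cut-set bound still permits the full gain (Proposition 5.2). Wideband multihop networks are analyzed in [11], and the noncoherent wideband relay channel in [12]. The noncoherent limits in [13, 14] concern saturation at high power. Those in [15] concern one link whose bandwidth is polynomial in the number of antennas.

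The main result here, Proposition 4.1, is that the gain does not survive under Rayleigh fading. For every $\alpha>2$, the transport capacity of a memoryless network is at most a constant times the total power. The same proof covers peak constraints and fading with finite memory.

The starting point is the upper bound of Sethuraman and Hajek [1] for a single link, extended to multiple antennas in [2]. They expand the information by the chain rule and subtract a penalty given by the one-step prediction error of the fading. The penalty is bounded by placing all past inputs at the peak and using concavity. Here their argument is used to rewrite the network as a linear Gaussian network whose inputs have the penalty already deducted from their energy. In this form, a distant group of transmitters acts through a few common inputs.

The second step accounts for the energy that receivers must spend to pool their observations, which the cut-set bound ignores. It relies on Borell's reverse hypercontractivity [16], whose use in converses is due to [17], and for relay channels to [18]. Also borrowed are the product form of a transcript's likelihood, as in [19], the replacement of a channel by a stronger one that simulates it [20], and the geometry of the fast multipole method [21].

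Section II gives the model and two lemmas. Section III bounds the rate across a cut, and Section IV derives the main result. Lattice networks are treated in Section V, and Section VI lists what is left open.

## II. PRELIMINARIES

There are $n\ge2$ nodes in the plane, at mutual distances $d_{ij}\ge1$. Let $\alpha\ge 2$, $g_{ij}=d_{ij}^{-\alpha}$ for $i\ne j$, and $g_{ii}=0$. Node $j$ receives

$$Y_j(t)=\sum_i\sqrt{g_{ij}}\,H_{ij}(t)X_i(t)+W_j(t),\qquad 1\le t\le N. \tag{1}$$

The noise variables are i.i.d. standard proper complex normal (PCN). The processes $H_{ij}$, one for each ordered pair, are independent of each other and of the noise. Each is a copy of a zero-mean, unit-variance PCN process $H$ whose covariance satisfies $R_H(t,u)=0$ for $|t-u|\ge T$.

Node $i$ has an independent uniform message of rate $R_{ij}$ nats for each other node $j$. Its input $X_i(t)$ is a function of its messages and past outputs, and its decisions are functions of its messages and all its outputs. The constraints are

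$$|X_i(t)|^2\le\rho,\qquad \frac1N\sum_tE|X_i(t)|^2\le P_i, \tag{2}$$

where $0<P_i\le\rho$. Rates are achievable if the average probability that any message is decoded wrongly can be made to vanish as $N\to\infty$.

The network is called *memoryless* if $T=1$. The term also covers fading that is independent across blocks of $T$ uses, provided each node fixes its inputs for a block before the block starts. In a memoryless network $\rho=\infty$ is allowed. Define

$$w_i=\min(1,\rho)\,P_i\,\ell_i,\qquad \ell_i=\begin{cases}1&\text{if the network is memoryless,}\\ 1+\log(\rho/P_i)&\text{otherwise,}\end{cases} \tag{3}$$

and let $w(A)$ be the sum of $w_i$ over the nodes in $A$.

For $\alpha>2$, constants $c,c',c_1,\dots$ are positive and depend only on $\alpha$ and $T$. For $\alpha=2$, they and their reciprocals may also contain a fixed power of $\log(2\max_{i,j}d_{ij})$. The value of $c$ may change from line to line.

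For $D=1,2,4,\dots$, divide the plane into dyadic squares of side $D/1024$, said to have *scale* $D$. A square of scale 1 holds at most one node, so a square of scale $D$ holds at most $D^2$. Two squares of scale $D$ are *far* if their centers differ by at least $D/4$ in some coordinate. The scale-1 squares of distinct nodes are far, and children of far squares are far.

An ordered pair $(A,B)$ of occupied squares is a *tile* if $A$ and $B$ are far but their parents are not. It follows that:

- each ordered pair of distinct nodes lies in $A\times B$ for exactly one tile;
- in a tile of scale $D$, all distances from $A$ to $B$ lie in $[D/5,D]$;
- the number of tiles using a given square is bounded by an absolute constant.

Put $\delta=(\alpha-2)/3$. Over the scales at which tiles occur,

$$\sum_DD^{-\delta}\le c,\qquad \log(2D)\le cD^{\delta}. \tag{4}$$

The prediction argument of [1] is needed in the following form. Let $\sigma_t^2(\rho)$ be the minimum mean square error in estimating $H(t)$ from $\sqrt\rho H(u)+W(u)$, $1\le u<t$. Set

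$$\kappa(\rho)=1-\inf_t\frac{\log(1+\rho\sigma_t^2(\rho))}{\rho},\qquad \kappa(\infty)=1.$$

For stationary fading this is $1-I(\rho)/\rho$ in the notation of [1], the capacity per unit energy of a peak-limited link.

Given input sequences $x_i$, let $K_i(t,u)=x_i(t)R_H(t,u)\overline{x_i(u)}$. Given weights $\psi(i)\ge0$, write

$$I+\sum_i\psi(i)K_i=CC^\dagger, \tag{5}$$

with $C$ lower triangular and positive on the diagonal. A Cholesky factor inherits the band of the matrix, so row $t$ of $C-I$ vanishes outside columns $t-T+1,\dots,t$. Call these entries $s(t)\in\mathbb C^T$, padding with zeros when $t<T$. They depend only on the inputs up to time $t$.

*Lemma 2.1:* If $\sum_i\psi(i)\le\Gamma$ and the inputs obey the peak constraint, then

$$\|s(t)\|^2\le\kappa(\Gamma\rho)\sum_i\psi(i)|x_i(t)|^2. \tag{6}$$

Moreover, $\kappa(\rho)\le\min(1,T\rho)$.

*Lemma 2.2:* Let $\Xi$ and $\Xi'$ be independent zero-mean PCN vectors with covariances $\Sigma$ and $I-\Sigma$, where $\Sigma\preceq\eta I$ and $0\le\eta<1$. Let $Z=\Xi+\Xi'$, and let $f\ge0$ satisfy $Ef(Z)=1$. Then

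$$E\log E[f(Z)\mid\Xi]\ge-\frac{\eta}{1-\eta}\,E[f(Z)\log f(Z)]. \tag{7}$$

Both lemmas are proved in Appendix I. The dimension does not appear in (7), and this is why the results hold at unlimited bandwidth.

## III. UPPER BOUNDS

Split the nodes into a set $\mathcal S$ and its complement $\mathcal D$. A tile is *crossing* if $A\cap\mathcal S$ and $B\cap\mathcal D$ are both nonempty.

*Proposition 3.1:* For each crossing tile $(A,B)$, of scale $D$, choose any $\theta_{AB}\in(0,D]$. Then all achievable rates satisfy

$$\sum_{i\in\mathcal S,\,j\in\mathcal D}R_{ij}\le c\sum_{\text{crossing }(A,B)}D^{-1-\delta}\left(\frac{w(A\cap\mathcal S)}{\theta_{AB}}+\theta_{AB}\,w(B\cap\mathcal D)\right). \tag{8}$$

*Proof:* The gains are first written as sums of nonnegative products, using a lemma proved in Appendix II.

*Lemma 3.1:* For each tile there are a finite probability vector $(\nu_l)$ and functions $p_l,q_l$ with values in $[0,1]$ such that

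$$g_{ij}=c_1D^{-\alpha}\sum_l\nu_l^2\,p_l(i)q_l(j),\qquad i\in A,\ j\in B. \tag{9}$$

A *component* $l$ is a pair $(\psi_l,\phi_l)$ of nonnegative functions on the nodes. Two kinds are used.

Each node $i$ has a *node component*, also indexed by $i$. Here $\psi_i$ equals $\Gamma$ at $i$ and zero elsewhere. Also $\phi_i(j)=g_{ij}/\Gamma$, except that $\phi_i(j)=0$ if $i\in\mathcal S$ and $j\in\mathcal D$.

Each term of (9), for each crossing tile, gives a *crossing component*

$$\psi_l(i)=\frac{c_1}{c_2}D^{\delta-\alpha}\nu_lp_l(i)1_{\{i\in A\cap\mathcal S\}},\qquad \phi_l(j)=c_2D^{-\delta}\nu_lq_l(j)1_{\{j\in B\cap\mathcal D\}}. \tag{10}$$

By (4) and the properties of tiles, $\sum_ig_{ij}\le c\sum_DD^{2-\alpha}\le c$. Hence a small constant $c_2$, and then a large constant $\Gamma$, can be chosen so that

$$g_{ij}=\sum_l\psi_l(i)\phi_l(j),\qquad \sum_l\phi_l(j)\le\frac12,\qquad \sum_i\psi_l(i)\le\Gamma. \tag{11}$$

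*An equivalent linear network.* Let $s_l(t)$ be obtained from (5) with weights $\psi_l$. Let $e_{jl}(t)$ be i.i.d. standard PCN, and let $h_{jl}(t)=(e_{jl}(t-T+1),\dots,e_{jl}(t))$. For block fading, set to zero the entries of $h_{jl}(t)$ from earlier blocks; the matching entries of $s_l(t)$ vanish. Consider the network

$$Y_j(t)=\sum_l\sqrt{\phi_l(j)}\,\big(e_{jl}(t)+s_l(t)\cdot h_{jl}(t)\big)+W'_j(t), \tag{12}$$

where the $W'_j(t)$ are independent PCN with variance $1-\sum_l\phi_l(j)$.

For fixed inputs, (5) and (11) show that the sequences $Y_j$ are independent PCN vectors with covariances $I+\sum_ig_{ij}K_i$, as they are in (1). In either model, the density of the outputs at a point $y$, given the messages, is this fixed-input density evaluated at the inputs that the encoders produce from $y$. To see this, condition on the fading (or on $e$), apply the chain rule in time, and integrate. Every code therefore has the same powers and error probability in both models, and (12) is used from now on.

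*Making the transmissions of $\mathcal D$ public.* Let $\mathbf H(t)$ be the linear map

$$(s_i)_{i\in\mathcal D}\ \mapsto\ \Big(\sum_{i\in\mathcal D}\sqrt{\phi_i(j)}\,s_i\cdot h_{ji}(t)\Big)_{1\le j\le n}.$$

For a crossing component $l$ of the tile $(A,B)$, let $m_l(t)=\max_{j\in B}\|h_{jl}(t)\|^2$. The next lemma is proved in Appendix III.

*Lemma 3.2:* There are $a_i(t)>0$, functions of $\mathbf H(t)$, such that $\|\mathbf H(t)s\|^2\le\frac14\sum_{i\in\mathcal D}a_i(t)\|s_i\|^2$ for all $s$. For every code, every $i\in\mathcal D$ and every crossing component $l$,

$$\frac1N\sum_tE\big[a_i(t)\|s_i(t)\|^2\big]\le cw_i,\qquad \frac1N\sum_tE\big[m_l(t)\|s_l(t)\|^2\big]\le c\log(2D)\sum_k\psi_l(k)w_k. \tag{13}$$

For $i\in\mathcal D$, define

$$V_i(t)=\sqrt{a_i(t)}\,s_i(t)+\zeta_i(t), \tag{14}$$

where the $\zeta_i(t)$ are independent standard PCN vectors. Applying $\mathbf H(t)$ to $(V_i(t)/\sqrt{a_i(t)})_i$ gives the signal contributed by $\mathcal D$ to (12), plus noise of covariance at most $I/4$.

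Build $W'(t)$ as the sum of three conditionally independent parts: this noise, a vector $Z(t)/2$ with $Z(t)$ standard PCN, and a PCN vector supplying the remaining covariance. This is possible by (11). The third part is generated from $\mathbf H(t)$ and an independent standard PCN seed.

Let $M$ be the messages from $\mathcal S$ to $\mathcal D$, and let $\widehat M$ be the decisions on them. Let $U$ consist of all other messages, all the variables $e$, the seeds, and $Z_j$ for $j\in\mathcal S$. Then $U$ is independent of $M$. For $j\in\mathcal D$, the output $Y_j(t)$ is a function of $U$, $V(t)$ and the *private observation*

$$O_j(t)=\mu_j(t)+Z_j(t),\qquad \mu_j(t)=2\sum_{l\text{ crossing}}\sqrt{\phi_l(j)}\,s_l(t)\cdot h_{jl}(t). \tag{15}$$

Induction on $t$ gives two facts.

(i) The inputs of $\mathcal S$ up to time $t$ are functions of $(M,U,V^{t-1})$. So are $\mu_j(t)$ and, for crossing $l$, $s_l(t)$.

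(ii) For $j\in\mathcal D$, $s_j(t)$ is a function of $(U,V^{t-1},O_j^{t-1})$. The decisions of $j$ are functions of $(U,V^N,O_j^N)$.

*The information bound.* Let $L_j$ be the logarithm of the number of values of the part of $M$ addressed to $j$, and let $L=\sum_jL_j$. The following lemma is proved in Appendix IV.

*Lemma 3.3:* Let $b_l(t)>0$ be functions of $U$, and let $\eta_j<1$ be numbers such that

$$4\sum_{l\text{ crossing}}\frac{\phi_l(j)\|h_{jl}(t)\|^2}{b_l(t)}\le\eta_j\qquad\text{for all } j\in\mathcal D\text{ and all }t. \tag{16}$$

Then

$$I(M;\widehat M\mid U)\le\sum_{l\text{ crossing}}\sum_tE\big[b_l(t)\|s_l(t)\|^2\big]+\sum_{j\in\mathcal D}\frac{\eta_j}{1-\eta_j}\Big(L_j+\sum_tE\big[a_j(t)\|s_j(t)\|^2\big]\Big). \tag{17}$$

For each crossing tile and its components $l$, choose

$$\eta_{AB}=c_3\,\theta_{AB}D^{-1-\delta},\qquad b_l(t)=\frac{4c_2D^{-\delta}m_l(t)}{\eta_{AB}}.$$

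Let $\eta_j$ be the sum of $\eta_{AB}$ over crossing tiles with $j\in B$. Then (16) follows from (10). Since $\theta_{AB}\le D$, (4) allows $c_3$ to be chosen so that every $\eta_j\le1/3$. The terms of (17) involving the $L_j$ then total at most $L/2$.

By (10) and (13), a crossing tile contributes to the first sum in (17) at most

$$cN\,\frac{D^{-\alpha}\log(2D)}{\eta_{AB}}\,w(A\cap\mathcal S)\le cN\,\frac{D^{-1-\delta}}{\theta_{AB}}\,w(A\cap\mathcal S),$$

where $\alpha=2+3\delta$ and (4) were used. By (13), the remaining terms total at most

$$cN\sum_{j\in\mathcal D}\eta_jw_j=cN\sum_{\text{crossing }(A,B)}\eta_{AB}\,w(B\cap\mathcal D).$$

If $P_e$ is the error probability, Fano's inequality gives $I(M;\widehat M\mid U)\ge(1-P_e)L-\log2$. Subtracting $L/2$, dividing by $N$ and letting $N\to\infty$ yields (8). ∎

## IV. TRANSPORT CAPACITY AT LOW POWER

The *lattice network* has its nodes at $\{1,\dots,\sqrt n\}^2$, with $P_i=P\le1$ for all $i$. The common value of the $w_i$ is then denoted by $w$.

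*Proposition 4.1:* For every placement of the nodes, all achievable rates satisfy

$$\sum_{i,j}R_{ij}d_{ij}\le c\sum_iw_i. \tag{18}$$

In particular, a memoryless network with $\alpha>2$ obeys

$$\sum_{i,j}R_{ij}d_{ij}\le c(\alpha,T)\,\min(1,\rho)\sum_iP_i. \tag{19}$$

Conversely, the transport capacity of the lattice network is at least $c'\min(1,\rho)\,nP$.

*Proof:* Let $z_i$ be the horizontal coordinate of node $i$. For $z\in\mathbb R$, apply Proposition 3.1 with $\mathcal S=\{i:z_i\le z\}$ and all $\theta_{AB}=1$. A node counted for a crossing tile of scale $D$ is within distance $D$ of a node on the other side of the cut. Each node belongs to a bounded number of tiles of each scale, so

$$\sum_{i,j:\ z_i\le z<z_j}R_{ij}\le c\sum_iw_i\sum_DD^{-1-\delta}1_{\{|z_i-z|\le D\}}.$$

Integrating over $z$ and using (4) gives $\sum_{i,j}R_{ij}(z_j-z_i)^+\le c\sum_iw_i$. Adding the corresponding bounds for the other three directions proves (18).

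The lower bound follows from the next lemma, proved in Appendix V.

*Lemma 4.1:* In the lattice network, all nodes can simultaneously send to each of their nearest neighbors at rate $c\min(1,\rho)P$. ∎

The simultaneous use of independently fading sub-bands of a memoryless network is a special case of their successive use. Thus (19) bounds the energy per bit per unit distance from below, at any bandwidth and with arbitrarily bursty signals.

In the regime of [1], the ratio $\beta=\rho/P$ is fixed and $\rho\to0$. For $\alpha>2$ and any fading with finite memory, the transport capacity of the lattice is then of exact order $n\rho^2$, uniformly in $n$. No restriction on feedback is needed for this conclusion.

## V. LATTICE NETWORKS

Let $\mathcal C$ be the set of achievable rate matrices of the lattice network. Let $\mathcal F$ be the set of rate matrices that can be routed on the wired nearest-neighbor grid, with unit capacity in each direction on each edge. When the traffic follows a permutation, the *throughput* is $n$ times the largest common rate.

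*Proposition 5.1:*

$$c'\min(1,\rho)P\,\mathcal F\ \subset\ \mathcal C\ \subset\ c\sqrt{\log n}\;w\,\mathcal F. \tag{20}$$

For any permutation whose mean source-destination distance is at least $\sqrt n/4$, the throughput lies between $c'\sqrt n\min(1,\rho)P$ and $c\sqrt n\,w$.

*Proof:* The first inclusion follows from Lemma 4.1 by decoding and forwarding.

For the second, fix $\mathcal S$, and let $\partial\mathcal S$ be the set of grid edges joining $\mathcal S$ to $\mathcal D$. For a crossing tile, put $k_1=|A\cap\mathcal S|$ and $k_2=|B\cap\mathcal D|$, so that $1\le k_1,k_2\le D^2$. Choose $\theta_{AB}=\sqrt{k_1/k_2}$. The term of this tile in (8) is

$$2wD^{-1-\delta}\sqrt{k_1k_2}\le2wD^{-\delta}\sqrt{\min(k_1,k_2)}.$$

The nodes of $A\cup B$ lie in a square subgrid of side at most $D$. If a square grid is split into two sets of at least $k$ vertices each, then at least $\sqrt k$ edges join them [22]. So this subgrid contains at least $\sqrt{\min(k_1,k_2)}$ edges of $\partial\mathcal S$. Each edge is counted in this way for a bounded number of tiles of each scale. By (4),

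$$\sum_{i\in\mathcal S,\,j\in\mathcal D}R_{ij}\le c\,w\,|\partial\mathcal S|\qquad\text{for every }\mathcal S. \tag{21}$$

Rao's theorem [23] states that, in an undirected planar graph on $n$ vertices, if the demand across every cut is at most its capacity, then a fraction $\Omega(1/\sqrt{\log n})$ of all demands can be routed simultaneously. Applying (21) to both $\mathcal S$ and $\mathcal D$ therefore gives (20).

The upper bound on throughput follows from (18). For the lower bound, route each message along the row of its source and then the column of its destination. Each edge carries at most $\sqrt n$ messages, and Lemma 4.1 applies. ∎

These results cannot be obtained from the cut-set bound. For $T=1$, that bound admits any rates for which a single input law satisfying (2) gives

$$\sum_{i\in\mathcal S,\,j\in\mathcal D}R_{ij}\le I(X_{\mathcal S};Y_{\mathcal D}\mid X_{\mathcal D})\qquad\text{for all }\mathcal S.$$

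*Proposition 5.2:* Consider the lattice network with $T=1$ and $\rho\ge b=(2n)^{\alpha/2}$. For every permutation and all sufficiently small $P$, the cut-set bound admits the throughput $n^2P/(8b)$.

*Proof:* Let the inputs be independent, equal to $\sqrt b$ with probability $P/b$ and zero otherwise. Let $Q_i$ be the law of $Y_{\mathcal D}$ when only node $i\in\mathcal S$ is on, and let $Q$ be its law given $X_{\mathcal D}=0$. Then

$$I(X_{\mathcal S};Y_{\mathcal D}\mid X_{\mathcal D})\ge\frac Pb\Big(1-\frac Pb\Big)^{n-1}\sum_{i\in\mathcal S}D_{\rm KL}(Q_i\|Q).$$

As $P\to0$, $Q$ tends to the law of the noise. Since divergence is lower semicontinuous and $bg_{ij}\ge1$,

$$\liminf_{P\to0}D_{\rm KL}(Q_i\|Q)\ge\sum_{j\in\mathcal D}\big(bg_{ij}-\log(1+bg_{ij})\big)\ge(1-\log2)|\mathcal D|.$$

For small $P$, every cut thus has value at least

$$\frac{|\mathcal S||\mathcal D|P}{4b}\ge\min(|\mathcal S|,|\mathcal D|)\,\frac{nP}{8b}.$$

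A permutation sends at most $\min(|\mathcal S|,|\mathcal D|)$ messages from $\mathcal S$ to $\mathcal D$, so the common rate $nP/(8b)$ is admitted. ∎

For $2<\alpha<3$ and the permutations of Proposition 5.1, the cut-set bound therefore allows a throughput of order $n^{2-\alpha/2}P$, the scaling found in [8] for known phases. The true throughput is of order $\sqrt n\,P$.

## VI. FUTURE DIRECTIONS

Two logarithmic losses remain in (18). One occurs at $\alpha=2$. The other is the factor $\ell_i$, which arises when a node can react to the fading within its memory. It is not determined here whether either is necessary. The dependence of the constants on $T$ has not been optimized, and fading with infinite memory is not covered.

The representation (12) requires the fading to be Gaussian and independent across ordered pairs. Reciprocal links and constant-modulus fading would need a different first step. Lemma 3.3 uses only the Gaussian additive noise and facts (i) and (ii), so it may remain useful in those settings.

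## APPENDIX I
## PROOFS OF LEMMAS 2.1 AND 2.2

For Lemma 2.1, put $K=\sum_i\psi(i)K_i$. Row $t$ of $C$ has squared norm $1+K_{tt}$, so

$$\|s(t)\|^2=K_{tt}-2(C_{tt}-1)\le K_{tt}-\log C_{tt}^2. \tag{22}$$

Here $C_{tt}^2$ is the one-step prediction error variance of a sequence with covariance $I+K$. It is the minimum of $v^\dagger(I+K)v$ over vectors with $v_t=1$ and $v_u=0$ for $u>t$. It is therefore at least 1, which proves (6) for $\rho=\infty$. It is also concave in $K$, and so is its logarithm.

For finite $\rho$, follow [1, Appendix II]. The matrix $I+\Gamma K_i$ is the covariance of $\sqrt\Gamma x_i(u)H(u)+W(u)$. These observations are degraded versions of $\sqrt{\Gamma\rho}H(u)+W(u)$. Their prediction error variance at time $t$ is thus at least $1+\Gamma|x_i(t)|^2\sigma^2$, where $\sigma^2=\sigma_t^2(\Gamma\rho)$.

Now $I+K$ is a convex combination of $I$ and the matrices $I+\Gamma K_i$, the latter with weights $\psi(i)/\Gamma$. Using concavity twice,

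$$\log C_{tt}^2\ge\sum_i\frac{\psi(i)}\Gamma\log\big(1+\Gamma|x_i(t)|^2\sigma^2\big)\ge K_{tt}\,\frac{\log(1+\Gamma\rho\sigma^2)}{\Gamma\rho}.$$

Together with (22), this gives (6).

Let $r$ be the vector of covariances between $H(t)$ and its past, and let $R$ be the covariance matrix of that past. Then

$$1-\sigma_t^2(\rho)=\rho\,r^\dagger(I+\rho R)^{-1}r\le(T-1)\rho.$$

The inequality $\log(1+x)\ge x-x^2/2$ now gives $\kappa(\rho)\le T\rho$. The bound $\kappa\le1$ is immediate.

For Lemma 2.2, the following case of Borell's inequality [16] is used (see also [17]). If $Z_1,Z_2$ are independent standard Gaussian vectors and $f\ge0$, then

$$E\log E\big[f(\sqrt\eta Z_1+\sqrt{1-\eta}Z_2)\mid Z_1\big]\ge\frac1{1-\eta}\log E\big[f(Z_1)^{1-\eta}\big]. \tag{23}$$

Split $\Xi'$ into independent parts with covariances $\eta I-\Sigma$ and $(1-\eta)I$. Move the expectation over the first part outside the logarithm. By Jensen's inequality, the left side of (7) is at least the left side of (23). Jensen's inequality under the law with density $f$ gives $\log E[f^{1-\eta}]\ge-\eta E[f\log f]$, and (7) follows.

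## APPENDIX II
## PROOF OF LEMMA 3.1

Let $d=D/1024$ be the side of the squares. For $r=1,2$, let $\Delta_r$ be $d$ plus the absolute difference of the $r$th coordinates of their centers. Then $\Delta_r\ge d$ and $|\Delta|\ge D/4=256d$.

For $i\in A$ and $j\in B$, the difference of the $r$th coordinates is, up to sign, $\Delta_r-u_r-v_r$. Here $u_r\in[0,d]$ depends only on $i$, and $v_r\in[0,d]$ only on $j$. Hence

$$d_{ij}^2=|\Delta|^2-\sum_{r=1}^2(u_r+v_r)\big((\Delta_r-u_r)+(\Delta_r-v_r)\big).$$

The sum expands into eight terms, each of the form $d|\Delta|\,p(i)q(j)$ with $p,q\in[0,1]$.

The series $(1-x)^{-\alpha/2}=\sum_k\tau_kx^k$ has positive coefficients of polynomial growth. Substituting and multiplying out gives

$$g_{ij}=\sum_l\gamma_l^2\,p_l(i)q_l(j),\qquad p_l,q_l\in[0,1].$$

There are $8^k$ terms of order $k$, each with $\gamma_l^2\le|\Delta|^{-\alpha}\tau_k256^{-k}$. Therefore

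$$\sum_l\gamma_l\le|\Delta|^{-\alpha/2}\sum_k\sqrt{\tau_k}\,2^{-k}\le cD^{-\alpha/2}.$$

To make the sum finite, truncate it. Represent the nonnegative remainder at each pair $(i,j)$ by one further term, with indicator functions for $p$ and $q$. There are finitely many pairs, so a late enough truncation adds at most $D^{-\alpha/2}$ to $\sum_l\gamma_l$. Finally, put $\nu_l=\gamma_l/\sum_{l'}\gamma_{l'}$ and scale the $p_l$ down by a common factor to obtain (9).

## APPENDIX III
## PROOF OF LEMMA 3.2

Write $\|\xi\|_*=\inf\{k:Ee^{|\xi|/k}\le2\}$. This is a norm. By [24, Theorem 4.4.5], an $m\times m'$ matrix with independent centered Gaussian entries of variance at most $v$ has operator norm at most $C_0\sqrt v(\sqrt m+\sqrt{m'}+x)$ with probability at least $1-2e^{-x^2}$, for an absolute constant $C_0$. So its squared operator norm has $\|\cdot\|_*$ at most an absolute multiple of $v(m+m')$. For complex entries, treat the real and imaginary parts separately.

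Let $\mathbf H_{AB}(t)$ be the part of $\mathbf H(t)$ that maps nodes in $A$ to nodes in $B$. Applying the Cauchy–Schwarz inequality in each row, and using (4),

$$\|\mathbf H(t)s\|^2\le c_4\sum_{\text{tiles }(A,B)}D^\delta\|\mathbf H_{AB}(t)\|^2\sum_{i\in A\cap\mathcal D}\|s_i\|^2.$$

The first claim therefore holds with

$$a_i(t)=1+4c_4\sum_{(A,B):\ i\in A}D^\delta\|\mathbf H_{AB}(t)\|^2.$$

The matrix $\mathbf H_{AB}(t)$ has size at most $D^2\times TD^2$, and its entries are independent with variance at most $cD^{-\alpha}$. Hence

$$\|a_i(t)\|_*\le c+c\sum_DD^{\delta+2-\alpha}\le c.$$

Next, $k=\big\|\|h_{jl}(t)\|^2\big\|_*\le c$, and $Ee^{m_l(t)/k}\le2D^2$. Jensen's inequality gives $\|m_l(t)\|_*\le k\log_2(2D^2)\le c\log(2D)$.

Now let $\xi(t)\ge0$ be any function of the vectors $h(t)$ with $\|\xi(t)\|_*\le k$. It is claimed that

$$\frac1N\sum_tE\big[\xi(t)|X_i(t)|^2\big]\le2kP_i\ell_i. \tag{24}$$

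In a memoryless network, $\xi(t)$ is independent of $X_i(t)$ and $E\xi(t)\le k$, so (24) holds. Otherwise put $x=\log(\rho/P_i)$. The peak constraint gives

$$\xi(t)|X_i(t)|^2\le kx|X_i(t)|^2+\rho\,(\xi(t)-kx)^+.$$

Since $E(\xi(t)-kx)^+\le2ke^{-x}=2kP_i/\rho$, (24) again follows.

By Lemma 2.1 and (11), every component satisfies

$$\|s_l(t)\|^2\le c\min(1,\rho)\sum_i\psi_l(i)|X_i(t)|^2.$$

Applying (24) with $\xi=a_i$ and with $\xi=m_l$ proves (13).

## APPENDIX IV
## PROOF OF LEMMA 3.3

Assume that the right side of (17) is finite. All densities below are conditional on $U$, and $j$ ranges over $\mathcal D$.

Let $\Pi=(V^N,\widehat M)$ be the transcript. Let $\lambda$ be the law under which the $V_j(t)$ are independent standard PCN vectors and $\widehat M$ is independent and uniform. By fact (ii), a transcript $\pi=(v,\widehat m)$ and a sequence $o\in\mathbb C^N$ determine the vectors $s_j(t)$ and the decisions of node $j$. Define

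$$f_j(o,\pi)=e^{L_j}\,1_{\{j\text{ decides }\widehat m_j\}}\prod_t\exp\Big(\|v_j(t)\|^2-\big\|v_j(t)-\sqrt{a_j(t)}s_j(t)\big\|^2\Big).$$

The vector $s_j(t)$ depends on $v$ only through earlier times. Integrating out $\widehat m$, and then $v(N),\dots,v(1)$, shows that

$$\int\prod_jf_j(o_j,\pi)\,d\lambda(\pi)=1\qquad\text{for every fixed }(o_j). \tag{25}$$

*The law of the transcript.* Let $\varphi$ be the standard PCN density on $\mathbb C^N$. By fact (i) and the chain rule, the joint density of $((O_j),\Pi)$ given $M=m$ is

$$\prod_j\varphi\big(o_j-\mu_j(m,v)\big)f_j(o_j,\pi).$$

So, given $M=m$, the transcript has density $\prod_jF_j(m,\pi)$ relative to $\lambda$, where

$$F_j(m,\pi)=\int f_j\big(\mu_j(m,v)+z,\pi\big)\varphi(z)\,dz.$$

Given $(M,\Pi)=(m,\pi)$, the noise $Z_j$ has density $\bar f_j(z)=f_j(\mu_j+z,\pi)/F_j$ relative to $\varphi$. Put $J_j=\int\bar f_j\log\bar f_j\,\varphi\,dz$. Then

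$$EJ_j=E\log f_j(O_j,\Pi)-E\log F_j(M,\Pi).$$

By (14), the first term equals $L_j+\sum_tE[a_j(t)\|s_j(t)\|^2]$.

For the second term, note that $\prod_{k\ne j}F_k(m,\cdot)$ is also a probability density. It describes the transcript when $V_j$ is replaced by pure noise and the decisions of $j$ by uniform guesses. Hence $E[1/F_j]\le1$, and so $E\log F_j\ge0$. Thus

$$EJ_j\le L_j+\sum_tE\big[a_j(t)\|s_j(t)\|^2\big]. \tag{26}$$

*Simulating the transcript.* For each crossing component let

$$G_l(t)=\sqrt{b_l(t)}\,s_l(t)+\zeta'_l(t),$$

where the $\zeta'_l(t)$ are standard PCN vectors independent of everything else. No node observes $G$. From $G$ form

$$\widehat\mu_j(t)=2\sum_{l\text{ crossing}}\sqrt{\frac{\phi_l(j)}{b_l(t)}}\;G_l(t)\cdot h_{jl}(t)=\mu_j(t)+\Xi_j(t).$$

Given $U$, the vector $\Xi_j$ is PCN and independent of $(M,\Pi)$. Its covariance $\Sigma_j$ is diagonal, and $\Sigma_j\preceq\eta_jI$ by (16). Let $\Xi'_j$ be independent PCN vectors with covariances $I-\Sigma_j$, and define

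$$\widehat F_j(G,\pi)=E_{\Xi'_j}\,f_j\big(\widehat\mu_j+\Xi'_j,\pi\big).$$

By (25) and the independence of the $\Xi'_j$, the product $\prod_j\widehat F_j(G,\cdot)$ is a probability density for each value of $G$.

Fix $(U,M,\Pi)$. Then $\widehat F_j/F_j=E[\bar f_j(\Xi_j+\Xi'_j)\mid\Xi_j]$. Lemma 2.2, followed by averaging, gives

$$E\log\frac{F_j(M,\Pi)}{\widehat F_j(G,\Pi)}\le\frac{\eta_j}{1-\eta_j}\,EJ_j. \tag{27}$$

The vectors $\Xi_j$ of different nodes are dependent, but (27) involves only one of them at a time.

*Conclusion.* Mutual information is at most the mean divergence from any reference law that does not depend on $M$. Take the reference under which $G$ is standard PCN and, given $G$, the transcript has density $\prod_j\widehat F_j$. Under the true law, fact (i) shows that $G$ given $(U,M,\Pi)$ is PCN with identity covariance and mean $(\sqrt{b_l(t)}s_l(t))$. Therefore

$$I(M;\widehat M\mid U)\le I(M;\Pi,G\mid U)\le\sum_{l\text{ crossing}}\sum_tE\big[b_l(t)\|s_l(t)\|^2\big]+\sum_jE\log\frac{F_j}{\widehat F_j}.$$

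Inserting (26) and (27) proves (17).

## APPENDIX V
## PROOF OF LEMMA 4.1

Let $\rho'=\min(1,\rho)$, so that $P\le\rho'$. Use only a fraction $P/\rho'$ of the times $T,2T,\dots$, the same ones for all nodes. The fading is independent across these times. Each node uses an independent random codebook with symbols uniform on $\{0,\sqrt{\rho'}\}$, so (2) holds.

A neighbor that treats all other nodes as noise sees a memoryless channel. Given the input power $x\in\{0,\rho'\}$ and the interference power $J\le\sum_ig_{ij}\le c_5$, its output is PCN with variance $1+J+x$. Hence

$$E\big[e^{-|Y|^2}\mid x\big]=E\,\frac1{2+J+x}.$$

The two output laws are therefore at total variation distance at least $\rho'/(3+c_5)^2$. By Pinsker's inequality, the mutual information is at least $\rho'^2/(2(3+c_5)^4)$ per symbol sent.

By the usual random coding argument, all nodes can simultaneously deliver a message to all their nearest neighbors at any rate below

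$$\frac{P\rho'}{2T(3+c_5)^4}.$$

Dividing each message into four parts, one for each neighbor, proves the lemma.
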